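# Exact invariant measures with one drift evaluation per step on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busnot Laurent and Macé recently constructed an intrinsic integrator for Riemannian Langevin dynamics that uses one force evaluation per step and has invariant-measure error $O(h^2)$. We show that one evaluation per step suffices to make this error zero. For Langevin dynamics the scheme follows a single geodesic and works on every complete manifold. It needs no frame, no post-processor, no Metropolis test and no value of the potential. On spaces of constant curvature it is also exact for non-gradient drifts, whose invariant law is not known explicitly. A second scheme is exact for every bounded drift on every compact manifold. We prove convergence to equilibrium uniformly in the step size. In Euclidean space we classify the exact translation-invariant rules and show that our step-size restriction is optimal among them.

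## 1. Introduction

Let $M$ be a smooth, complete, connected Riemannian manifold without boundary, of dimension $D\ge2$. Let $b$ be a locally bounded Borel vector field. We consider

$$dX=b(X)\,dt+\sqrt2\,dB_M,\qquad L=\Delta+\langle b,\nabla\,\cdot\,\rangle. \tag{1}$$

A probability measure $\mu$ is *stationary* if $\int Lf\,d\mu=0$ for all $f\in C_c^\infty(M)$. Every invariant law of (1) is stationary. In the *Langevin case* $b=-\nabla V$ we assume that $e^{-V}$ is integrable and take $\mu\propto e^{-V}\mathrm{vol}$. An ergodic integrator with step $h$ has *order $p$ for the invariant measure* if its long-time averages of smooth test functions $\varphi$ differ from $\int\varphi\,d\mu$ by $O(h^p)$.

### 1.1 Previous results

Busnot Laurent and Macé [1] work with a global orthonormal frame $(E_d)$ and write $b=F+\sum_d\nabla_{E_d}E_d$. They consider ergodic one-step methods with transition operator $I+hL+h^2A_2+\cdots$. They prove that the conditions $A_j^*\mu=0$ for $2\le j\le p$ give order $p$, and they prove a post-processed variant. They solve the conditions for $p=2$ in the Langevin case. Their Method 1 has **order two**, using one evaluation of $F$ and three frozen flows per step, followed by a post-processor. They leave methods based only on Riemannian operations to future work.

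To my knowledge, two is the highest order previously obtained by a discretisation of (1) on general manifolds:

- Weak order two for general drifts is due to Bronasco, Busnot Laurent and Huguet [2].
- Order two with projections and four force evaluations is due to Laurent and Vilmart [3].
- Order one with Levi-Civita geodesics is due to Bharath, Lewis, Sharma and Tretyakov [4].

In $\mathbb R^D$, the one-evaluation methods of [5, 6] also have order two. Any finite order can be reached for Langevin dynamics by using derivatives of the force [7].

Bias can be removed with other resources. Metropolis adjustment [8] uses values of the invariant density. Piecewise deterministic samplers such as [9] use its logarithmic gradient and simulate a different process on a larger space. Neither quantity is available for a general drift.

Exact simulation [10, 11] and first-order rejection sampling [12] use a random number of evaluations inside a rejection loop. In particular, Blanchet, Jin and Liu [13] recently obtained exact simulation at finite expected cost for uniformly elliptic multivariate diffusions with bounded $C^1$ coefficients. What is new below is zero bias with exactly one drift evaluation in each step, as in the Euler method.

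### 1.2 New results

Write $\sigma_x$ for the uniform probability on the unit sphere of $T_xM$, and $\gamma_{x,u}(t)=\exp_x(tu)$. The transition kernel of a scheme is denoted by $P$.

**Scheme I.** Suppose $|b|\le G$ and $0<h\le 1/(DG^2)$. Put $\ell=\sqrt{Dh}$. Given $X_n=x$:

1. Draw $U\sim\sigma_x$. Keep it with probability $\frac12(1+\ell\langle b(x),U\rangle)$, and otherwise replace it by $-U$.
2. Draw an independent $T\sim\mathrm{Exp}(1)$ and set $X_{n+1}=\exp_x(\ell TU)$.

For unbounded forces we use a *variable-length version*. Here $\ell$ is a bounded positive $C^1$ function with

$$|\ell b+\nabla\ell|\le1. \tag{2}$$

In step 1, replace $\ell b$ by $\ell b+\nabla\ell$. In step 2, set $X_{n+1}=\gamma_{x,U}(R)$, where $\int_0^R ds/\ell(\gamma_{x,U}(s))=T$.

**Theorem 1.** *We have $\mu P=\mu$ in each of the following cases.*

*(a) $b=-\nabla V$ with $V\in C^1$ and $|b|\le G$, and $P$ is Scheme I.*

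*(b) $b=-\nabla V$ with $V\in C^1$ of arbitrary growth, and $P$ is the variable-length version. A function $\ell$ satisfying (2) always exists. It can be taken equal to $\sqrt{Dh}$ on open sets that increase to $M$ as $h\to0$.*

*(c) $M$ has constant sectional curvature, $b$ is any Borel field with $|b|\le G$, $\mu$ is stationary, and $P$ is Scheme I.*

*In each case, $N^{-1}\sum_{n<N}\varphi(X_n)\to\int\varphi\,d\mu$ almost surely, for every starting point and every $\varphi\in L^1(\mu)$.*

Part (c) covers $\mathbb R^D$, flat tori, spheres, hyperbolic spaces and $SO(3)$.

For general drifts on general manifolds we correct for curvature. For $y=\exp_xz$ with $|z|<\mathrm{inj}(x)$, define $J$ by $d\mathrm{vol}(y)=J(x,y)\,dz$. Put

$$\Lambda=\log J,\qquad a=\nabla_x\Lambda,\qquad \chi(t)=t^{D-1}\int_t^1(1-s)s^{1-D}\,ds .$$

**Scheme II.** Put $\ell=\sqrt{6Dh}$. Given $X_n=x$, move to $y=\exp_x(\ell tu)$. The pair $(t,u)$, with $0<t<1$, is drawn with density

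$$W=1+\ell(1-t)\langle b(x)-a,u\rangle+\ell^2\chi(t)\big(|a|^2-\Delta_x\Lambda-\langle b(x),a\rangle\big) \tag{3}$$

with respect to $dt\,d\sigma_x(u)$. Here $a$ and $\Delta_x\Lambda$ are evaluated at $(x,y)$.

We shall show that $W$ integrates to one and lies in $[\frac12,\frac32]$ for small $h$. It can then be sampled with $3/2$ uniform proposals on average, all of which use the single value $b(x)$. Section 3 defines the scheme for variable, *admissible* functions $\ell$.

**Theorem 2.** *Let $\mu$ be stationary.*

*(a) If $M$ is compact and $|b|\le G$, there is $h_0=h_0(M,G)>0$ such that Scheme II is well defined and $\mu P=\mu$ for all $h\le h_0$.*

*(b) For every complete $M$ and every locally bounded $b$, admissible functions $\ell$ exist. For each of them, the measure $\ell^{-2}\mu$ is invariant under $P$. If it is finite, then for every starting point and every $\varphi\in L^1(\mu)$,*

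$$\frac{\sum_{n<N}\ell(X_n)^2\varphi(X_n)}{\sum_{n<N}\ell(X_n)^2}\longrightarrow\int\varphi\,d\mu\quad\text{almost surely}.$$

The weights in (b) are proportional to the local time steps $\ell^2/(6D)$, as is usual for adaptive methods.

**Theorem 3.** *Let $M$ be compact and $b$ smooth. Let $P$ be Scheme II with constant $\ell$, or Scheme I in case (a) or (c) of Theorem 1. There are $h_0,c,C>0$ such that the following hold for all $h\le h_0$.*

*(i) $\|P\varphi-\varphi-hL\varphi\|_\infty\le Ch^2\|\varphi\|_{C^4}$. In particular, the scheme has weak order one.*

*(ii) $\sup_x\|P^n(x,\cdot)-\mu\|_{TV}\le Ce^{-cnh}$ for all $n$.*

*In the Langevin case there is also an explicit rate.*

*(iii) Let $\lambda$ be the spectral gap of $-L$, and suppose $\mathrm{Ric}\ge-\kappa$ with $\kappa\ge0$. For every $h\le1/(DG^2)$ and every $\varphi\in L^2(\mu)$ of mean zero, Scheme I satisfies*

$$\|P\varphi\|_{L^2(\mu)}^2\le\Big(1-\frac{\lambda h}{1+13h(\lambda+G^2+\kappa)}\Big)\|\varphi\|^2_{L^2(\mu)} .$$

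Thus the order conditions $A_j^*\mu=0$ of [1] are solved for all $j$ at once, and there is no remainder. Ergodicity of the scheme, which is a hypothesis in [1], is proved here. By (ii), total variation error $\varepsilon$ costs $O(\log(1/\varepsilon))$ evaluations at a fixed step. An order-two error bound gives $O(\varepsilon^{-1/2}\log(1/\varepsilon))$, for smooth observables.

The last theorem shows that the step restriction in Scheme I is sharp. A *one-evaluation rule* on $\mathbb R^D$ is a weakly continuous family of probability measures $(\nu_f)_{|f|\le G}$. It is run as $X_{n+1}=X_n+Z$ with $Z\sim\nu_{b(X_n)}$. Its time step is $h=\frac1{2D}\int|z|^2\,d\nu_0$. Examples are the Euler method, the schemes of [15, 17], and Schemes I and II.

**Theorem 4.** *A one-evaluation rule preserves the Gibbs measure of every smooth $V$ with $|\nabla V|\le G$ and $e^{-V}\in L^1$ if and only if*

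$$\nu_f=\alpha+f\cdot\beta,\qquad \alpha+\operatorname{div}\beta=\delta_0, \tag{4}$$

*for a probability measure $\alpha$ and a finite vector measure $\beta$. Every such rule satisfies*

$$\alpha(|z|>r)\le e^{-Gr}\quad(r>0),\qquad h\le\frac1{DG^2}.$$

*If $h=1/(DG^2)$ and $\alpha$ is rotation invariant, the rule is Scheme I.*

**Scope.** Our schemes are one-step methods in the general sense of [1], but they are not Gaussian Runge–Kutta methods. We treat geodesics as exactly computable, as [1] does for frozen flows. Remark 6 gives a version with exactly the operations of [1]. Scheme II also needs the geometric quantities $a$ and $\Delta_x\Lambda$. Both schemes need an a priori bound on $|b|$, which may depend on position. I claim no improvement on the dimension dependence of the log-concave samplers in [11, 12].

**Origin of the ideas.** Encoding the drift in a sign flip comes from the Barker proposal [14, 16] and from skew-symmetric schemes [15], for which an $O(h)$ bound on the bias is known. Exponential flight times are familiar from piecewise deterministic samplers. Scheme II uses a truncated fundamental solution, as do walk-on-spheres methods for boundary value problems [18]. Here it is used to factor $P-I$ as $L$ composed with an averaging operator.

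## 2. Proof of Theorem 1

### 2.1 Gradient drifts

**Lemma 5.** *Let $\pi$ be a probability measure with positive $C^1$ density on a manifold. Let $Y$ be a complete $C^1$ vector field, with flow $\Phi_t$ and divergence $q$ relative to $\pi$. Suppose that $(1+q)\pi$ is a probability measure. If $\xi\sim(1+q)\pi$ and $T\sim\mathrm{Exp}(1)$ are independent, then $\Phi_T\xi\sim\pi$.*

*Proof.* By Liouville's formula, the Jacobian of $\Phi_{-t}$ relative to $\pi$ is

$$j_t(y)=\exp\Big(-\int_0^tq(\Phi_{-s}y)\,ds\Big).$$

Change variables to $y=\Phi_t\xi$ and use Tonelli's theorem. The density of $\Phi_T\xi$ relative to $\pi$ is

$$\int_0^\infty e^{-t}\big(1+q(\Phi_{-t}y)\big)j_t(y)\,dt=-\int_0^\infty\partial_t\big(e^{-t}j_t(y)\big)\,dt\le1 .$$

A probability density relative to $\pi$ that is at most one equals one almost everywhere. ∎

Let $\mathcal X$ generate the geodesic flow on the unit tangent bundle $SM$. This flow preserves the Liouville measure $d\sigma_x\,d\mathrm{vol}(x)$. Apply Lemma 5 with $d\pi=d\sigma_x\,d\mu(x)$ and $Y=\ell\mathcal X$. The field $Y$ is complete because $\ell$ is bounded, and

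$$q(x,u)=e^{V}\mathcal X(\ell e^{-V})=\langle\ell b+\nabla\ell,u\rangle .$$

This function is odd in $u$ and satisfies $|q|\le1$. Hence $(1+q)\pi$ is a probability measure.

After step 1, the direction has density $\frac12(1+q(x,u))+\frac12(1-q(x,-u))=1+q(x,u)$ relative to $\sigma_x$. So $X_n\sim\mu$ implies $(X_n,U)\sim(1+q)\pi$. Step 2 returns the base point of $\Phi_T(X_n,U)$, which has law $\mu$ by the lemma. This proves invariance in (a) and (b).

To construct $\ell$, take a locally finite smooth partition of unity $(\theta_i)_{i\ge1}$ with compact supports. Choose $\epsilon_i>0$ with $\epsilon_i\sup(\theta_i|b|+|\nabla\theta_i|)\le2^{-i}$. Then $\ell_1=\sum_i\epsilon_i\theta_i$ satisfies

$$\ell_1|b|+|\nabla\ell_1|\le1 .$$

There is also an explicit choice when $|b|\le A(1+\varrho)^m$ for a $C^1$ function $\varrho\ge0$ with $|\nabla\varrho|\le1$, namely $\ell_1=(1+\varrho)^{-m}/(A+m)$.

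Let $\eta$ be smooth with $0\le\eta'\le1$, with $\eta(s)=s$ near $0$, and with $\eta(s)=1$ for $s\ge2$. Put $\ell=\sqrt{Dh}\,\eta(\ell_1/\sqrt{Dh})$. Then $\ell\le\ell_1$ and $|\nabla\ell|\le|\nabla\ell_1|$, so (2) holds. Moreover $\ell=\sqrt{Dh}$ on $\{\ell_1>2\sqrt{Dh}\}$.

**Remark 6 (frozen flows).** In the setting of [1], write $F=\sum_d f^dE_d=-\nabla V-\sum_n\nabla_{E_n}E_n$. Orthonormality gives $\operatorname{div}E_d=-\sum_n\langle\nabla_{E_n}E_n,E_d\rangle$. So the divergence of $E_d$ relative to $\mu$ is $f^d$. Lemma 5 then applies on $M\times S^{D-1}$ with $Y=\ell\sum_du^dE_d$. Consequently, invariance in (a) and (b) also holds when $b$ is replaced by $F$ and the geodesic by one frozen flow.

### 2.2 Arbitrary drifts in constant curvature

For $\varphi\in C_c^\infty(M)$ define

$$\mathcal M_t\varphi(x)=\int\varphi(\gamma_{x,u}(t))\,d\sigma_x(u),\qquad \mathcal N_t\varphi(x)=\int\varphi(\gamma_{x,u}(t))\,u\,d\sigma_x(u).$$

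Both are smooth and compactly supported. For $f\in C_c^\infty(M)$, invariance of the Liouville measure shows that

$$\iint f(\gamma_{x,u}(s))\,\varphi(\gamma_{x,u}(t+s))\,d\sigma_x\,d\mathrm{vol}$$

does not depend on $s$. Differentiating at $s=0$ gives $\partial_t\mathcal M_t\varphi=\operatorname{div}\mathcal N_t\varphi$. An integration by parts in $t$ then yields

$$
\begin{aligned}
P\varphi&=\int_0^\infty e^{-t/\ell}\big(\ell^{-1}\mathcal M_t\varphi+\langle b,\mathcal N_t\varphi\rangle\big)\,dt\\
&=\varphi+\int_0^\infty e^{-t/\ell}\big(\operatorname{div}\mathcal N_t\varphi+\langle b,\mathcal N_t\varphi\rangle\big)\,dt .
\end{aligned}\tag{5}
$$

The last bracket is bounded by $\|\nabla\varphi\|_\infty+G\|\varphi\|_\infty$.

Suppose the curvature is a constant $k_0$. We claim that, for almost every $t>0$, there is $w_t\in C_c^\infty(M)$ with $\mathcal N_t\varphi=\nabla w_t$.

Let $t<\pi/\sqrt{k_0}$ if $k_0>0$, and let $t$ be arbitrary otherwise. Let $\mathcal A(r)$ be the area of a sphere of radius $r$ in the universal cover. Set

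$$w_t=\mathcal A(t)^{-1}\int_0^t\mathcal A(r)\,\mathcal M_r\varphi\,dr\in C_c^\infty(M).$$

Lifted to the cover, $\mathcal A(t)w_t(x)=\int_{B(x,t)}\varphi\,d\mathrm{vol}$. Differentiation with respect to the centre of the ball gives

$$\mathcal A(t)\nabla w_t(x)=-\int_{\partial B(x,t)}\varphi(y)\,\nabla_xd(x,y)\,d\mathrm{area}(y)=\mathcal A(t)\,\mathcal N_t\varphi(x).$$

If $k_0>0$, all geodesics have period $t_0=2\pi/\sqrt{k_0}$. Hence $\mathcal N_{t+t_0}=\mathcal N_t$ and $\mathcal N_{t_0-t}=-\mathcal N_t$. This proves the claim.

The last bracket in (5) is therefore $Lw_t$, which has $\mu$-integral zero. Fubini's theorem gives $\int P\varphi\,d\mu=\int\varphi\,d\mu$. This proves invariance in (c).

### 2.3 Ergodic averages

We use the following standard result [19, Corollary 1 and Theorem 3]. Suppose a kernel $P$ has an invariant probability $\nu$, is $\nu$-irreducible, and satisfies $P(x,\cdot)\ll\nu$ for every $x$. Then it is positive Harris recurrent. In particular, the law of large numbers holds for all functions in $L^1(\nu)$, from every starting point.

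These hypotheses hold if $P$ has an invariant probability $\nu$, is vol-irreducible, and satisfies $P(x,\cdot)\ll\mathrm{vol}$ for all $x$. Indeed, $\nu=\nu P^n$ is then equivalent to vol.

In Scheme I, $P(x,\cdot)$ is the image under $\exp_x$ of an almost everywhere positive density on $T_xM$. The map $\exp_x$ is smooth and onto. Its critical set is null, because conjugate times are discrete along each geodesic. So $P(x,\cdot)$ is equivalent to vol, and Theorem 1 follows. ∎

## 3. Proof of Theorem 2

Let $\ell$ be smooth and bounded, with $0<\ell(x)<\mathrm{inj}(x)$. Let $\omega$ be the area of the Euclidean unit sphere $S^{D-1}$. Put $\psi(t)=\chi(t)/(\omega t^{D-1})$ on $(0,1)$ and $\psi(t)=0$ for $t\ge1$. Then $\psi$ is locally $C^{1,1}$ on $(0,\infty)$. On $(0,1)$,

$$\omega t^{D-1}\psi'=-(1-t),\qquad \omega t^{D-1}\psi''=1+\frac{(D-1)(1-t)}t. \tag{6}$$

Also $0\le\chi\le\frac12$, $\chi(0+)=0$ and $\int_0^1\chi\,dt=1/(6D)$.

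Define

$$k(x,y)=\frac{\psi\big(d(x,y)/\ell(x)\big)}{\ell(x)^DJ(x,y)},$$

with $k=0$ when $d(x,y)\ge\ell(x)$. The associated operator is

$$K\varphi(x)=\int_Mk(x,y)\varphi(y)\,d\mathrm{vol}(y)=\int_{T_xM}\psi(|z|)\,\varphi\big(\exp_x(\ell(x)z)\big)\,dz. \tag{7}$$

Writing the last integral in a local orthonormal frame shows that $K$ preserves $C^\infty(M)$. It preserves $C_c^\infty(M)$ because $\ell$ is bounded. Moreover, $K1=1/(6D)$ is constant.

For $y=\exp_x(\ell(x)tu)$ with $0<t<1$ and $|u|=1$, set

$$W(x,t,u)=\omega t^{D-1}\ell(x)^{D+2}J(x,y)\,L_xk(x,y).$$

Scheme II with variable $\ell$ is defined by

$$P\varphi(x)=\int_0^1\!\!\int W(x,t,u)\,\varphi(y)\,d\sigma_x(u)\,dt=\ell(x)^2\int_ML_xk(x,y)\,\varphi(y)\,d\mathrm{vol}(y). \tag{8}$$

Derivatives of $k$ are taken pointwise, off the diagonal. We call $\ell$ *admissible* if $\frac12\le W\le\frac32$ everywhere.

### Step 1. The weight

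Write $v=\nabla\ell$, $r=d(x,y)=\ell t$ and $\Gamma=\Lambda+D\log\ell$, so that $k=\psi(t)e^{-\Gamma}$. All derivatives are in $x$, with $y$ fixed.

We have $\nabla r=-u$. The polar-coordinate formula for $\Delta$ centred at $y$, together with the classical symmetry $J(x,y)=J(y,x)$ [20, Chapter 6], gives $\Delta r=(D-1)/r-\langle a,u\rangle$. Therefore

$$
\begin{aligned}
\ell\nabla t&=-(u+tv),\\
\ell^2Lt&=\frac{D-1}t-\ell\langle a+b,u\rangle+2\langle v,u+tv\rangle-t\,\ell L\ell,\\
\ell\nabla\Gamma&=\ell a+Dv,\\
\ell^2L\Gamma&=\ell^2L_x\Lambda+D(\ell L\ell-|v|^2).
\end{aligned}
$$

Insert these identities and (6) into

$$e^\Gamma Lk=\psi''|\nabla t|^2+\psi'\big(Lt-2\langle\nabla t,\nabla\Gamma\rangle\big)+\psi\big(|\nabla\Gamma|^2-L\Gamma\big).$$

The terms $(D-1)(1-t)/t$ cancel, leaving

$$
\begin{aligned}
W={}&|u+tv|^2+(D-1)(1-t)\big(2\langle u,v\rangle+t|v|^2\big)\\
&+(1-t)\big[\ell\langle a+b,u\rangle+t\,\ell L\ell-2\langle u+tv,\ \ell a+(D+1)v\rangle\big]\\
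&+\chi(t)\big[|\ell a+Dv|^2-\ell^2L_x\Lambda-D(\ell L\ell-|v|^2)\big].
\end{aligned}\tag{9}
$$

For constant $\ell$ this is (3). The drift enters only through $b(x)$. The same identities give

$$\omega t^{D-1}\ell^{D+1}J\,\nabla_xk=(1-t)(u+tv)-\chi(t)(\ell a+Dv). \tag{10}$$

### Step 2. Admissibility

Suppose that, whenever $d(x,y)\le\ell(x)$,

$$\ell|b|,\quad\ell|a|,\quad\ell^2|\Delta_x\Lambda|,\quad|\nabla\ell|,\quad\ell|\Delta\ell|\ \le\ \epsilon. \tag{11}$$

If $\ell$ is constant, (3) gives $|W-1|\le\frac52\epsilon+\epsilon^2$. So $\epsilon=1/6$ suffices for admissibility. On a compact manifold with $|b|\le G$, this holds for all sufficiently small constant $\ell$.

In general take $\epsilon=1/(32D)$. The first line of (9) differs from $1$ by at most $3D\epsilon$. The second and third lines are bounded by $(4D+12)\epsilon$ and $(2D+2)\epsilon$. Thus $|W-1|\le16D\epsilon=\frac12$.

The quantities $|b|$ and $1/\mathrm{inj}$ are locally bounded. So are $|a|$ and $|\Delta_x\Lambda|$ near the diagonal. Hence $\ell=\sum_i\epsilon_i\theta_i$, with the partition of unity of Section 2.1 and sufficiently small $\epsilon_i>0$, is bounded, is smaller than inj, and satisfies (11). Admissible functions therefore always exist.

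### Step 3. Factorisation

We claim that

$$P\varphi=\varphi+\ell^2L(K\varphi)\qquad\text{for all }\varphi\in C^\infty(M). \tag{12}$$

Fix $y$. The function $k(\cdot,y)$ is locally $C^{1,1}$ away from $y$. By (10), and by (9) with $b=0$, both $\nabla_xk$ and $\Delta_xk$ are $O(r^{1-D})$, locally uniformly. In particular they are locally integrable. Since $\chi(0+)=0$, we also have

$$r^{D-1}k\to0,\qquad \omega r^{D-1}\partial_rk\to-\ell(y)^{-2}\qquad(r\to0).$$

Apply Green's identity outside $B(y,\delta)$ and let $\delta\to0$. For $f\in C_c^\infty(M)$ this gives

$$\int k(x,y)\,\Delta f(x)\,d\mathrm{vol}(x)=\int f(x)\,\Delta_xk(x,y)\,d\mathrm{vol}(x)-\frac{f(y)}{\ell(y)^2}.$$

Similarly, $r^{D-1}k\to0$ shows that the distributional gradient of $k(\cdot,y)$ is its pointwise gradient.

Multiply by $\varphi(y)$, integrate in $y$, and use Fubini's theorem. We obtain, as distributions,

$$\Delta K\varphi=\int\Delta_xk\,\varphi\,d\mathrm{vol}-\ell^{-2}\varphi,\qquad \nabla K\varphi=\int\nabla_xk\,\varphi\,d\mathrm{vol}.$$

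In the coordinates $(t,u)$, formulas (9) and (10) show that the right sides are continuous in $x$. So the identities hold at every point. Adding the first to the scalar product of the second with $b(x)$ proves (12).

### Step 4. Conclusion

Let $\ell$ be admissible. Since $K1$ is constant, (12) gives $P1=1$. As $W>0$, $P$ is a Markov kernel.

For $\varphi\in C_c^\infty(M)$ we have $K\varphi\in C_c^\infty(M)$. Stationarity therefore gives

$$\int(P\varphi-\varphi)\,\ell^{-2}\,d\mu=\int L(K\varphi)\,d\mu=0 .$$

Thus $\ell^{-2}\mu$ is invariant. For constant $\ell$ this proves (a).

The measure $P(x,\cdot)$ is equivalent to the volume measure on $B(x,\ell(x))$. Since $\ell$ is bounded below on compact sets, chaining small balls along paths shows that $P$ is vol-irreducible. If $\ell^{-2}\mu$ is finite, Section 2.3 applies to its normalisation. The laws of large numbers for $\ell^2\varphi$ and $\ell^2$ give (b). ∎

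## 4. Proof of Theorem 3

Here $\mu$ is unique and has a smooth positive density, by standard elliptic theory. In (i) and (ii), constants may depend on $M$ and $b$, but not on $h$. Recall that $\ell^2$ is a fixed multiple of $h$.

### Part (i)

For Scheme I,

$$P\varphi(x)=\mathbb E\big[(1+\ell\langle b,U\rangle)\,\varphi(\gamma_{x,U}(\ell T))\big],\qquad U\sim\sigma_x.$$

Expand $\varphi$ along the geodesic to third order, with a fourth-order remainder. Terms odd in $U$ vanish. Using $\mathbb E\,U\otimes U=I/D$, $\mathbb ET=1$ and $\mathbb ET^2=2$, we get

$$P\varphi=\varphi+(\ell^2/D)L\varphi+O(\ell^4\|\varphi\|_{C^4}).$$

For Scheme II, (12) reads $P\varphi=\varphi+hL(6DK\varphi)$. By the last expression in (7), $6DK\varphi$ is even in the parameter $\ell$ and equals $\varphi$ at $\ell=0$. Taylor's formula in $\ell$ gives $\|6DK\varphi-\varphi\|_{C^2}\le C\ell^2\|\varphi\|_{C^4}$, which proves the estimate.

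For smooth $\varphi$, the norms $\|e^{tL}\varphi\|_{C^4}$ are bounded on bounded time intervals. Weak order one follows by telescoping $P^n-e^{nhL}$.

### Part (ii)

We use Nash's method in discrete time, as in [21]. Norms are taken with respect to $\mu$.

Choose $h_0$ so that $\ell$ is below half the injectivity radius. Require also $\ell G\le\frac12$ for Scheme I, and admissibility for Scheme II. The explicit densities then give

$$P(x,dy)\ge c\,\ell^{-D}\,\mathbf 1_{\{d(x,y)<\ell\}}\,\mu(dy). \tag{13}$$

Since $\mu P=\mu$, the adjoint $P^*$ in $L^2(\mu)$ is a Markov operator preserving $\mu$. It also satisfies (13). Set

$$\mathcal E(f)=\|f\|_2^2-\|P^*f\|_2^2=\frac12\iiint(f(y)-f(z))^2\,P^*(x,dy)\,P^*(x,dz)\,\mu(dx).$$

If $d(y,z)<\ell/2$, every $x\in B(y,\ell/2)$ is within distance $\ell$ of both $y$ and $z$. Hence

$$\mathcal E(f)\ge c\,\ell^{-D}\iint_{d(y,z)<\ell/2}(f(y)-f(z))^2\,d\mu(y)\,d\mu(z). \tag{14}$$

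Normalise a smooth bump function of $d(x,y)/\ell$ to obtain a kernel $m\ge0$ supported in $\{d<\ell/2\}$, with

$$\int m(x,y)\,d\mu(y)=1,\qquad m\le C\ell^{-D},\qquad |\nabla_xm|\le C\ell^{-D-1}.$$

Let $\tilde f(x)=\int m(x,y)f(y)\,d\mu(y)$. Then $\nabla\tilde f(x)=\int\nabla_xm(x,y)\,(f(y)-f(x))\,d\mu(y)$. The bounds on $m$, Cauchy–Schwarz and (14) give

$$\|f-\tilde f\|_2^2\le C\mathcal E(f),\qquad\|\nabla\tilde f\|_2^2\le C\ell^{-2}\mathcal E(f),\qquad\|\tilde f\|_1\le C\|f\|_1 .$$

On a compact connected manifold, the Poincaré and Nash inequalities [22] state that

$$\mathrm{Var}_\mu(g)\le C\|\nabla g\|_2^2,\qquad \mathrm{Var}_\mu(g)\le C\|\nabla g\|_2^{2D/(D+2)}\|g\|_1^{4/(D+2)}.$$

Apply them to $\tilde f$. For $f$ of mean zero with $\|f\|_1\le2$ we obtain

$$\|f\|_2^2\le C\ell^{-2}\mathcal E(f),\qquad \|f\|_2^2\le C\mathcal E(f)+C\big(\ell^{-2}\mathcal E(f)\big)^{D/(D+2)}. \tag{15}$$

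*Bounded initial densities.* Start the chain from a density $f_0\le C\ell^{-D}$. Put $f_n=(P^*)^nf_0$ and $s_n=\|f_n-1\|_2^2$. Then $s_n\le s_0\le C\ell^{-D}$ and $s_n-s_{n+1}=\mathcal E(f_n-1)$. The second inequality in (15) gives

$$s_n-s_{n+1}\ge c\min\big(s_n,\ \ell^2s_n^{1+2/D}\big)\ge c'\ell^2s_n^{1+2/D}.$$

By convexity of $s\mapsto s^{-2/D}$, we have $s_{n+1}^{-2/D}\ge s_n^{-2/D}+c\ell^2$ as long as $s_{n+1}>0$. So $s_n\le C$ at $n=\lceil\ell^{-2}\rceil$.

The first inequality in (15) gives $s_{n+1}\le(1-c\ell^2)s_n$. Since $\|f_n-1\|_1\le\min(2,\sqrt{s_n})$, we conclude that

$$\|f_n-1\|_1\le Ce^{-cnh}\qquad\text{for all }n. \tag{16}$$

*Arbitrary starting points.* By (13), we can write $P=\delta Q+(1-\delta)R$. Here $\delta\in(0,1)$ is independent of $h$, $R$ is a Markov kernel, and $Q(x,\cdot)$ is $\mu$ conditioned on $B(x,\ell)$. Decomposing according to the first use of $Q$,

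$$P^n=\sum_{j<n}\delta(1-\delta)^jR^jQP^{n-1-j}+(1-\delta)^nR^n .$$

Each measure $R^jQ(x,\cdot)$ has density at most $C\ell^{-D}$, so (16) applies to it. Decrease $c$ so that $(1-\delta)e^{ch_0}<1$, and sum the geometric series. This proves (ii).

### Part (iii)

The argument is in the spirit of $L^2$ hypocoercivity [23]. By density we may assume that $\varphi$ is smooth. We work in $L^2(SM,d\sigma_x\,d\mu)$.

Write $b_u=\langle b,u\rangle$. Invariance of the Liouville measure gives $\int\mathcal Xg=-\int b_ug$ for every continuous $g$ with a continuous derivative along the flow.

Let $w(x,u)=\int_0^\infty e^{-t}\varphi(\gamma_{x,u}(\ell t))\,dt$. Then

$$\ell\mathcal Xw=w-\varphi,\qquad P\varphi=\int(1+\ell b_u)\,w\,d\sigma_x .$$

Expanding $\|w-\ell\mathcal Xw\|^2$ and using Jensen's inequality,

$$\|\varphi\|^2=\int(1+\ell b_u)w^2+\|w-\varphi\|^2\ge\|P\varphi\|^2+\|w-\varphi\|^2. \tag{17}$$

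It remains to bound $\|w-\varphi\|$ from below. Solve $-Lf=\varphi$, so that $\|\nabla f\|^2\le\|\varphi\|^2/\lambda$. Put

$$g=\langle\nabla f,u\rangle,\qquad H=\nabla^2f+\mathrm{sym}(b\otimes\nabla f).$$

Then $(\mathcal X+b_u)g=H(u,u)$ and $\operatorname{tr}H=-\varphi$. Writing $\varphi=w-(w-\varphi)$ and integrating by parts,

$$\|\varphi\|^2=D\int g\,\mathcal X\varphi=D\int(w-\varphi)\big(\ell^{-1}g+H(u,u)\big).$$

The function $g$ is odd in $u$ and $H(u,u)$ is even, so they are orthogonal. Also,

$$\int g^2\,d\sigma_x=\frac{|\nabla f|^2}{D},\qquad \int H(u,u)^2\,d\sigma_x=\frac{(\operatorname{tr}H)^2+2|H|^2}{D(D+2)} .$$

Cauchy–Schwarz therefore gives

$$\|\varphi\|^4\le\|w-\varphi\|^2\big(h^{-1}\|\nabla f\|^2+\|\varphi\|^2+2\|H\|^2\big). \tag{18}$$

To bound $H$ we use the integrated Bochner formula [22],

$$\|\varphi\|^2=\|\nabla^2f\|^2+\int(\mathrm{Ric}+\nabla^2V)(\nabla f,\nabla f)\,d\mu .$$

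An integration by parts gives

$$\int\nabla^2V(\nabla f,\nabla f)\,d\mu=\int\big(\nabla^2f(b,\nabla f)-\varphi\langle b,\nabla f\rangle\big)\,d\mu .$$

By Young's inequality, $\|\nabla^2f\|^2\le3\|\varphi\|^2+2(G^2+\kappa)\|\nabla f\|^2$. Hence

$$\|H\|^2\le6\|\varphi\|^2+(6G^2+4\kappa)\|\nabla f\|^2 .$$

The bracket in (18) is thus at most

$$\frac{1+h(13\lambda+12G^2+8\kappa)}{\lambda h}\,\|\varphi\|^2 .$$

Combining this with (17) proves (iii). ∎

## 5. Proof of Theorem 4

Write $\hat\nu(\xi)=\int e^{i\xi\cdot z}\,d\nu(z)$. Fix $\xi$ and put $c(f)=\hat\nu_f(\xi)-1$, a continuous function of $f$. Preservation of the density proportional to $\rho=e^{-V}$ means that, for every $\xi$,

$$\int e^{i\xi\cdot x}\,c(\nabla\log\rho(x))\,\rho(x)\,dx=0. \tag{19}$$

Assume first that the rule preserves all the Gibbs measures in the statement.

**Step 1. The rule is affine in the drift.** We use the classical oscillation argument for null Lagrangians.

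Let $e\ne0$ and $|f|+|e|<G$. Mollify $\min(f\cdot x,\ 4G-\frac G2|x|)$ at scale one, and call the result $\log\rho_0$. Then $\rho_0$ is integrable, $\sup|\nabla\log\rho_0|<G$, and $\nabla\log\rho_0=f$ on the unit ball. Choose a smaller ball $B$, centred at $0$, with $\int_Be^{i\xi\cdot x}\rho_0\,dx\ne0$.

Take $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$, and a smooth 1-periodic function $s$ with $|s'|\le1$. Define

$$\log\rho_n=\log\rho_0+n^{-1}\theta(x)\,s(n\,e\cdot x).$$

On $B$ its gradient is $f+\theta(x)s'(n\,e\cdot x)e+O(1/n)$. So (19) applies to $\rho_n$ for large $n$. Subtract (19) for $\rho_0$ and let $n\to\infty$. Periodic averaging gives

$$\int_Be^{i\xi\cdot x}\rho_0(x)\int_0^1\big[c(f+\theta(x)s'(t)e)-c(f)\big]\,dt\,dx=0 .$$

Now let $\theta\to\mathbf 1_B$, and let $s'$ tend almost everywhere to a square wave with values $\pm1$. We obtain

$$c(f+e)+c(f-e)=2c(f).$$

Thus $c$ is continuous and locally midpoint-affine on $\{|f|<G\}$. It is therefore affine on the closed ball. This holds for every $\xi$, so $\nu_f=\alpha+f\cdot\beta$. Here $\alpha=\nu_0$ and $\beta_j=(\nu_{Ge_j}-\nu_0)/G$, where $(e_j)$ is the standard basis.

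**Step 2. The divergence equation.** For an affine rule, (19) is equivalent to

$$\hat\rho(\xi)\big(\hat\alpha(\xi)-1-i\xi\cdot\hat\beta(\xi)\big)=0 .$$

The density $\rho=\prod_j\operatorname{sech}(Gx_j/\sqrt D)$ is allowed, and its Fourier transform never vanishes. So the bracket vanishes identically, which is (4). Conversely, (4) implies (19) for every allowed $\rho$.

**Step 3. The sharp bound.** Since $\alpha+f\cdot\beta\ge0$ for all $|f|\le G$, we have $\beta=m\alpha$ for a vector field $m$ with $|m|\le1/G$.

Let $S(r)=\alpha(|z|>r)$ and take $0\le\zeta\in C_c^\infty(0,\infty)$. Test (4) against $z\mapsto\int_0^{|z|}\zeta$, which differs from a function in $C_c^\infty(\mathbb R^D)$ by a constant. This gives

$$\int_0^\infty\zeta S\,dr=\int\zeta(|z|)\,m(z)\cdot\frac z{|z|}\,d\alpha\le\frac1G\int\zeta(|z|)\,d\alpha. \tag{20}$$

Hence $S'+GS\le0$ in the sense of distributions on $(0,\infty)$, and so $S(r)\le e^{-Gr}$. Therefore

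$$2Dh=\int_0^\infty2rS(r)\,dr\le\frac2{G^2}.$$

If equality holds, then $S(r)=e^{-Gr}$, and (20) is an equality for every $\zeta$. This forces $m(z)=z/(G|z|)$ for $\alpha$-almost every $z$. If $\alpha$ is also rotation invariant, then $\nu_f=(1+f\cdot z/(G|z|))\,\alpha$ is Scheme I with $\ell=1/G$. ∎

Theorem 4 explains two features of the schemes. First, $\alpha(|z|\le r)\ge1-e^{-Gr}$, so for $D\ge2$ an exact rule cannot have Gaussian increments at zero drift. Second, letting $G\to\infty$ shows that no rule with $h>0$ is exact for forces of arbitrary size. This is why the length in Theorem 1(b) depends on position.
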